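\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exm}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\g}{\mathfrak g}
\newcommand{\ymin}{y_{\min}}
\newcommand{\ymax}{y_{\max}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gr}{Gr}

\title[Sharp Distance Estimates]{Sharp Distance Estimates for Degenerations of Mixed Hodge Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
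We prove that every admissible variation of mixed Hodge structure satisfies Deligne's strong distance estimate in the twisted metric of Hayama and Pearlstein, with an optimal exponent, and we determine exactly how much twisting is needed. For the standard metric the strong estimate holds when the weight filtration has length $L\leq 2$. For every $L\geq 3$ the standard distance from the period map to its nilpotent orbit can be unbounded, and the optimal correction to the strong estimate is the factor $(\ymax/\ymin)^{(L-2)/2}$.
\end{abstract}
\maketitle

\section{Introduction}
Let $\V\to\Delta^{*r}$ be an admissible variation of graded-polarized real mixed Hodge structure \cite{SZ,Ka} with unipotent monodromy $e^{N_1},\dots,e^{N_r}$. Let $U^r$ be the product of upper half-planes, with coordinates $z_j=x_j+iy_j$ and $s_j=e^{2\pi iz_j}$. Then $\V$ has a period map $F:U^r\to\M$ with values in a classifying space of mixed Hodge structures, and a nilpotent orbit
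$$
 \theta(z)=e^{N(z)}.F_\infty,\qquad N(z)=\sum_j z_jN_j .
$$
We write $\ymin$ and $\ymax$ for the smallest and the largest of the $y_j$.

In the pure case, Schmid's nilpotent orbit theorem \cite{S} bounds the distance from $F(z)$ to $\theta(z)$. An argument of Deligne \cite[\S1]{CKS} sharpens this bound to the \emph{strong distance estimate}
\begin{equation}\label{eq:strong}
 d(F(z),\theta(z))\leq K\sum_j y_j^{\beta_j}e^{-2\pi y_j},\qquad \ymin\gg0 .
\end{equation}
Thus the distance tends to zero as $\ymin\to\infty$, no matter how large $\ymax$ is.

In the mixed case, let $d$ be the distance of the standard (mixed Hodge) metric. Pearlstein \cite{P2} proved \eqref{eq:strong} for $r=1$. For general $r$, Hayama and Pearlstein \cite[\S3]{HP} proved
\begin{equation}\label{eq:HP}
 d(F(z),\theta(z))\leq K\ymax^{(L-1)/2}\sum_j y_j^{\beta_j}e^{-2\pi y_j},
\end{equation}
where $L$ is the length of the weight filtration $W$, so that the extreme weights differ by $L-1$. They obtained \eqref{eq:strong} when the graded variations are constant, but left the general case open, even for $L=2$. To absorb the extra factor they introduced the function
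\begin{equation}\label{eq:tau}
 \tau(F)=1+\sum_{p,q<0}\|\epsilon^{p,q}\|^{-2/(p+q)}
\end{equation}
on $\M$, where $(e^{-\epsilon}.F,W)$ is the $sl_2$-splitting of $(F,W)$. Their \emph{twisted metric} multiplies the standard norm of a tangent vector of weight $-k$ by $\tau^{-k/2}$. They proved \eqref{eq:strong} for the resulting distance $d_\tau$ under two hypotheses: the orbit is asymptotically non-split, and the $x_j$ are bounded \cite[\S4]{HP}.

We treat both metrics at once. Let $c=(c_k)_{k\geq0}$ be a sequence of non-negative real numbers with $c_0=0$. Let $d_c$ be the distance obtained by multiplying the standard norm in weight $-k$ by $\tau^{-c_k/2}$. The choice $c_k=0$ gives $d$, and $c_k=k$ gives $d_\tau$. Put
$$
 k'=\max(k-1,0),\qquad \kappa=\max_{0\leq k<L}(k'-c_k)\ \geq0,
$$
and let $n\geq 0$ be the least integer such that $(N_1+\dots+N_r)^{n+1}=0$ on $\Gr^W$.

\begin{thm}\label{thm:main}
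For every $\V$ and $c$ as above there are constants $\alpha$ and $K$ such that, if $\ymin\geq\alpha$, then $\tau(F(z))\leq K\ymax$ and
$$
 d_c(F(z),\theta(z))\leq K\left(1+\frac{\tau(F(z))}{\ymin}\right)^{\kappa/2}\ymin^{\,n}\,e^{-2\pi\ymin}.
$$
In particular, for $\ymin$ large and a suitable $K$,
\begin{align*}
 d_\tau(F(z),\theta(z))&\leq K\,\ymin^{\,n}\,e^{-2\pi\ymin},\\
 d(F(z),\theta(z))&\leq K\,(\ymax/\ymin)^{\max(L-2,0)/2}\,\ymin^{\,n}\,e^{-2\pi\ymin}.
\end{align*}
\end{thm}

So the strong estimate for the twisted metric needs no hypothesis, and it holds with $\beta_j=n$. Neither of the exponents $\kappa$ and $n$ can be lowered in general:

\begin{thm}\label{thm:sharp}
\emph{(a)} For each $k\geq2$ there is an admissible variation over $\Delta^{*2}$, defined over $\QQ$ and with weights $0$ and $-k$, with the following properties. If $c_k\leq k$, there is $C>0$ such that
$$
 d_c(F(z),\theta(z))\geq C\min\bigl(1,\ \ymax^{(k-1-c_k)/2}e^{-2\pi y_2}\bigr),\qquad \ymin\gg0 .
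$$
Moreover, $d(F(z),\theta(z))\to\infty$ as $y_1\to\infty$ with $z_2$ fixed.

\emph{(b)} For each value of $n$ there is an admissible variation over $\Delta^*$ with $L=2$ for which $d_c(F(z),\theta(z))$ is of exact order $y^ne^{-2\pi y}$ for all $c$.
\end{thm}

If $k-1-c_k=\kappa>0$, the distance in (a) stays away from zero along the curve $y_1=e^{4\pi y_2/\kappa}$. Hence $\ymax^{\kappa/2}$ is the least power of $\ymax$ that can appear in a general estimate of the form \eqref{eq:HP}, whatever the $\beta_j$. The same curve gives the implication (ii)$\Rightarrow$(iii) below, while (iii)$\Rightarrow$(i) is the case $\kappa=0$ of Theorem \ref{thm:main}.

\begin{cor}\label{cor:iff}
The following conditions on $c$ are equivalent:
\begin{itemize}
\item[(i)] every admissible variation satisfies the strong estimate for $d_c$;
\item[(ii)] for every admissible variation, $d_c(F(z),\theta(z))\to0$ as $\ymin\to\infty$;
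\item[(iii)] $c_k\geq k-1$ for all $k$.
\end{itemize}
\end{cor}

The proof in \cite{HP} dilates the period map into a compact set, using \cite[\S7]{BP}. This costs a power of $\ymax$, which the twisting cancels only where $\tau$ is comparable to $\ymax$. We compare the period map instead with the one-variable orbit generated by $N(y)$ and the split limit filtration. For such orbits, $\tau$ measures the failure of $N(y)$ to commute with Deligne's grading of $W$. The same quantity controls the norm of an endomorphism which nearly commutes with $N(y)$ (\S3). An induction on $r$ turns this into a norm estimate in several variables (\S4). Theorem \ref{thm:main} follows in \S5, and Theorem \ref{thm:sharp} is proved in \S6.

\begin{rem}
Several ingredients come from earlier work. The grading in \S3 and the substance of Lemma \ref{lem:split} are due to Deligne (see \cite{KP,BP}). Lemma \ref{lem:move} is a closed form of a formula of \cite{P1}. The divisibility argument in Lemma \ref{lem:gamma} is that of \cite[\S6.3]{HP}, and induction along sequences is used in \cite{CDK,BP}. We do not use the several variable $SL_2$-orbit theorem of \cite{KNU}.
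\end{rem}

\section*{Applications}

\subsection*{Normal Functions and Biextensions}
For several classes of geometric interest, no twisting is needed.

\begin{cor}\label{cor:standard}
Suppose that the monodromy is trivial on both $\Gr^W_a$ and $\Gr^W_b$ whenever these are non-zero and $a-b\geq2$. Then $d(F(z),\theta(z))\leq K\ymin^{\,n}e^{-2\pi\ymin}$ for $\ymin\gg0$.
\end{cor}

This covers all variations with $L\leq2$, such as normal functions of weight $-1$. It also covers biextensions, $1$-motives, and the unipotent variations treated in \cite{HP}. On the other hand, geometric origin alone does not imply the strong estimate for $d$ (Example \ref{exm:K2}).

\subsection*{Norm Estimates}
The norm estimates of \cite[\S12]{KNU} concern a metric twisted by powers of $\ymax$. For the standard metric, Pearlstein and Peters \cite{PP} bound invariant flat sections of Hodge--Tate variations and of several special types of one-variable variations. They also show that such bounds can fail for higher normal functions of weight less than $-2$. The following holds in general.

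\begin{cor}\label{cor:flat}
Let $X$ be a monodromy invariant flat endomorphism of $\V_\CC$ which preserves $W$. For $\ymin\gg0$, its component of weight $-k$ at $F(z)$ has standard norm $O(\tau(F(z))^{k'/2})$.
\end{cor}

\section*{Notations and conventions}
\begin{itemize}
\item $V$ is the real reference fiber, and $\E$ is the algebra of endomorphisms of $V_\CC$ which preserve $W$. We fix a submultiplicative, conjugation invariant norm $|\cdot|$ on $\E$.
\item A grading of $W$ is a semisimple $Y\in\E$ which acts on $\Gr^W_w$ as multiplication by $w$. An element $X\in\E$ has weight $-k$ if $[Y,X]=-kX$.
\item $A\lesssim B$ means $A\leq CB$ for a constant $C$, and $A\asymp B$ means $A\lesssim B\lesssim A$. In \S\S2--3 the constants depend only on $\M$, unless stated otherwise. Afterwards they may also depend on the variation and on $c$.
\item Polydisks may have any radius.
\end{itemize}

\section{Metrics}

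\subsection{Standard Metric}
We follow \cite[\S2]{HP}. Let $G_\RR\subset G_\CC$ be the groups of automorphisms which preserve $W$ and the graded polarizations, with Lie algebras $\g_\RR\subset\g_\CC$. The space $\M$ is open in a $G_\CC$-homogeneous space $\check\M$. It consists of the filtrations whose image on $\Gr^W$ lies in the product $\mathcal D$ of the pure classifying spaces.

A point $F\in\M$ has a Deligne bigrading $V_\CC=\bigoplus I^{p,q}_F$, which depends smoothly on $F$. Let $Y_F$ be the grading equal to $p+q$ on $I_F^{p,q}$. Then $Y_F$ is real if and only if $(F,W)$ is split over $\RR$, and $G_\RR$ is transitive on the split points. The standard metric on $V_\CC$ is the Hodge metric of $\Gr^W$, transported by $Y_F$.

For $X\in\E$, let $\|X\|_F$ be the Hilbert--Schmidt norm, and let $X^F_{-k}$ be the component of weight $-k$ for $Y_F$. This norm is submultiplicative. Moreover, $\|X^F_{-k}\|_F$ is the Hodge norm of the map of degree $-k$ which $X^F_{-k}$ induces on $\Gr^W$.

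The tangent space at $F$ is identified with $\mathfrak q_F=\bigoplus_{p<0}\g_F^{p,q}$. The tangent vector defined by $X\in\g_\CC$ is the orthogonal projection of $X$ to $\mathfrak q_F$. Its length for $d_c$ is therefore at most
\begin{equation}\label{eq:speed}
 \sum_{0\leq k<L}\tau(F)^{-c_k/2}\|X^F_{-k}\|_F .
\end{equation}

\subsection{Twisted Metrics}
The function $\tau$ is continuous and $G_\RR$-invariant, and it equals $1$ exactly at the split points. In particular, every $d_c$ is $G_\RR$-invariant. If $Y$ is a real grading and $t>0$, the \emph{dilation} $t^{-Y/2}$ acts on $\M$ and transports Deligne bigradings. It multiplies norms in weight $-k$ by $t^{k/2}$, and so it multiplies $\tau-1$ by $t$ \cite[\S2]{HP}. We use no other property of $\tau$. Put
$$
 \sigma(F)=\max_{k\geq1}\|(\bar Y_F)^F_{-k}\|_F^{1/k}.
$$

\begin{lem}\label{lem:sigma}
We have $\tau-1\asymp\sigma^2$, and $\{\tau\leq2\}$ is compact modulo $G_\RR$.
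\end{lem}
\begin{proof}
The function $1+\sigma^2$ has all the properties of $\tau$ just listed. Fix a split point $F_o$. By Deligne's splitting \cite[(2.20)]{CKS}, every point of $\M$ is $G_\RR$-equivalent to $e^{i\delta}.F_o$ for some real $\delta\in\bigoplus_{p,q<0}\g_{F_o}^{p,q}$. The dilations defined by $Y_{F_o}$ move every $\delta\neq0$ to the unit sphere, on which $\tau-1$ and $\sigma^2$ are continuous and positive. Both assertions follow by homogeneity.
\end{proof}

\subsection{Moving the Bigrading}

\begin{lem}\label{lem:move}
Let $F$ and $g.F$ belong to $\M$, where $g\in G_\CC$. Suppose that $\bar g^{-1}g=uf$ with $u,f\in\E^\times$, where $f$ preserves $F$ and $u-1$ strictly lowers the first index of $I_F^{p,q}$. Then
$$
 I^{p,q}_{g.F}=gf^{-1}I^{p,q}_F .
$$
\end{lem}
\begin{proof}
Deligne's formula \cite[\S2]{CKS} reads $I^{p,q}_F=F^p\cap K^{p,q}(\bar F)$, where
$$
 K^{p,q}(\bar F)=\bar F^q\cap W_{p+q}+\sum_{j\geq1}\bar F^{q+1-j}\cap W_{p+q-j}.
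$$
Let $\Sigma$ consist of $(p,q)$ and all $(a,b)$ with $a<p$ and $a+b\leq p+q$. Then $K^{p,q}(\bar F)=\bigoplus_\Sigma\overline{I_F^{b,a}}$. Now $\overline{I^{b,a}_F}\equiv I_F^{a,b}$ modulo terms with both indices smaller, and $\Sigma$ is stable under lowering both indices. Hence $K^{p,q}(\bar F)=\bigoplus_\Sigma I_F^{a,b}$, which contains $uI^{p,q}_F$. Therefore
$$
 gf^{-1}I^{p,q}_F=\bar guI^{p,q}_F\subset gF^p\cap\bar gK^{p,q}(\bar F)=I^{p,q}_{g.F},
$$
and the dimensions agree.
\end{proof}

\begin{lem}\label{lem:LU}
Let $\E=\E_-\oplus\E_+$, where $\E_-$ is a nilpotent subalgebra and $\E_+$ is a subalgebra containing $1$. Let $\nu$ be a submultiplicative norm for which the projection $\pi$ to $\E_-$ has norm at most $C$, where $C\geq1$. If $\nu(Z)\leq1/(10C)$, then $1+Z=uf$ with $u\in1+\E_-$, $f\in\E_+$ and $\nu(f-1)\leq1/2$. The factors do not depend on $\nu$.
\end{lem}
\begin{proof}
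The linear equation $X+\pi(XZ)=-\pi(Z)$ has a unique solution $X\in\E_-$, and $\nu(X)\leq1/9$. Take $u=(1+X)^{-1}$ and $f=(1+X)(1+Z)$.
\end{proof}

\subsection{Variations of Mixed Hodge Structure}\label{ss:vmhs}
An \emph{admissible nilpotent orbit} $(N_1,\dots,N_r;F_\infty)$ consists of commuting nilpotent elements $N_j\in\g_\RR$ and a point $F_\infty\in\check\M$ with three properties: $N_jF_\infty^p\subset F_\infty^{p-1}$; $e^{N(z)}.F_\infty\in\M$ for $\ymin\gg0$; and the relative weight filtration $M(N(y),W)$ exists for all $y\in\RR^r_{\geq0}$. The nilpotent orbit of an admissible variation is of this kind \cite{Ka}. We use the following known facts.
\begin{itemize}
\item[(A)] The filtration $M=M(N(y),W)$ is independent of $y\in\RR^r_{>0}$. The pair $(F_\infty,M)$ is a mixed Hodge structure, each $W_w$ is a substructure, and each $N_j$ is a $(-1,-1)$-morphism (\cite{Ka}; see also \cite[\S2]{BP}).
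\item[(B)] Let $(\hat F,M)=(e^{-i\delta}.F_\infty,M)$ be Deligne's splitting. Then $\delta\in\g_\RR$ commutes with the $N_j$, and its components for $(\hat F,M)$ have types $(p,q)$ with $p,q<0$. For $y\in\RR^r_{>0}$, the map $\zeta\mapsto e^{\zeta N(y)}.\hat F$ induces an $SL_2$-orbit on each $\Gr^W_w$, and so takes values in $\M$ for all $\zeta\in U$ \cite[(2.20), \S3]{CKS}.
\item[(C)] Near $s=0$, an admissible period map has the form $F(z)=e^{N(z)}e^{\Gamma(s)}.F_\infty$. Here $\Gamma$ is holomorphic with values in $\g_\CC$, $\Gamma(0)=0$, and $[N_j,\Gamma]$ vanishes on $s_j=0$ (\cite[(6.11)]{P1}, \cite[(2.6)]{CK}, \cite[\S3]{HP}).
\end{itemize}

\section{Split Orbits}
In this section $(N;\hat F)$ is a one-variable admissible nilpotent orbit whose limit $(\hat F,M)$ is split over $\RR$. It is essential that the constants do not depend on this orbit.

\subsection{Deligne's Grading}
Let $Y_M$ and $\Pi$ act on $I^{a,b}_{(\hat F,M)}$ as multiplication by $a+b$ and $a$ respectively. Both belong to $\E$. Let $Y$ be a grading of $W$ which commutes with $Y_M$, and write $X=\sum_{k\geq0}X_{-k}$ for the weight decomposition of $X\in\E$. Then $N_0$ and $H=Y_M-Y$ extend uniquely to an $sl_2$-triple $(N_0,H,N^+)$, which commutes with $Y$.

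\begin{thm}[Deligne; see \cite{Sch}, {\cite[\S4]{P2}}]
There is a unique such $Y$ for which $[N^+,N_{-k}]=0$ for all $k\geq1$.
\end{thm}

We fix this grading. Each $N_{-k}$ with $k\geq1$ is zero or a highest weight vector of weight $k-2$. With $D=\ad N$ and $D_0=\ad N_0$, we thus have
\begin{equation}\label{eq:primitive}
 N_{-1}=0,\qquad D_0^{k-1}N_{-k}=0\quad(k\geq2).
\end{equation}
By uniqueness, $Y$ is real and is unchanged when $N$ is replaced by $tN$ with $t>0$. It also commutes with $\Pi$, because $t^\Pi$ preserves $W$ and $Y_M$ and rescales $N$. Hence the $N_{-k}$ have type $(-1,-1)$ for $(\hat F,M)$, and $N^+$ has type $(1,1)$. Put
$$
 V^{p,q}=\{v\in V_\CC\mid \Pi v=pv,\ Yv=(p+q)v\}.
$$

\begin{lem}\label{lem:split}
The Deligne bigradings of $e^{iN_0}.\hat F$ and $e^{iN}.\hat F$ are respectively
$$
 e^{iN_0}e^{iN^+/2}V^{p,q}\qquad\text{and}\qquad e^{iN}e^{iN^+/2}V^{p,q}.
$$
\end{lem}
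\begin{proof}
Let $F_o=e^{iN_0}.\hat F$ and $S_0=e^{iN_0}e^{iN^+/2}$. Since $Y$ is real and preserves $F_o$, the structure $(F_o,W)$ is the direct sum of pure Hodge structures on the eigenspaces of $Y$. The operator $N^+$ preserves $\hat F$ and its conjugate. In particular $S_0V^{p,q}\subset F_o^p$.

Next, $S_0=e^{-iN_0}e^{-iN^+/2}\omega$, where $\omega=e^{iN^+/2}e^{2iN_0}e^{iN^+/2}$ is a Weyl element of $SL_2$. Conjugation by $\omega$ negates $H$ and fixes $Y$ and $2\Pi-Y_M$. So $\omega$ maps $V^{p,q}\cap I^{p,b}_{(\hat F,M)}$ into $I^{p+q-b,q}_{(\hat F,M)}\subset\overline{\hat F^q}$. Thus $S_0V^{p,q}\subset\overline{F_o^q}$, which proves the first formula.

Let $\Lambda\subset\E$ be the algebra of maps which strictly lower both indices of $I^{p,q}_{F_o}$. For $0\leq j\leq k-2$, the operator $D_0^jN_{-k}$ shifts the indices of $V^{p,q}$ by $(-1-j,\,j+1-k)$, so it lowers both. The span of these operators is an $sl_2$-module. It is therefore stable under $\Ad S_0$, and so lies in $\Lambda$. From
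$$
 \tfrac{d}{d\xi}\bigl(e^{\xi N}e^{-\xi N_0}\bigr)=e^{\xi N}e^{-\xi N_0}\cdot e^{\xi D_0}(N-N_0)
$$
we get $g:=e^{iN}e^{-iN_0}\in1+\Lambda$. As $\bar\Lambda=\Lambda$, Lemma \ref{lem:move} applies with $f=1$ and gives the second formula.
\end{proof}

\subsection{Weighted Norms}
Let $\|\cdot\|_N$ be the standard norm at the split point $e^{iN_0}.\hat F$. It is invariant under conjugation. As for any $SL_2$-orbit at $\zeta=i$, the operator $H$ is self-adjoint and $N^+$ is the adjoint of $N_0$ \cite[\S6]{S}. Hence the norms of $N_0$, $H$ and $N^+$ are $\lesssim1$. By Lemma \ref{lem:split}, so are the norms of the projections onto the $V^{p,q}$. Decomposing $\E$ into orthogonal irreducible $sl_2$-modules shows that
\begin{equation}\label{eq:lefschetz}
 \|X\|_N\leq\|D_0^jX\|_N\qquad\text{if } [H,X]=mX \text{ and } 0\leq j\leq m.
\end{equation}
Define
$$
 \mu(N)=\max_{k\geq2}\|N_{-k}\|_N^{1/k},\quad \lambda(N)=\max(1,\mu(N)),\quad
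 \nu_N(X)=\sum_{k\geq 0}\frac{\|X_{-k}\|_N}{\lambda(N)^{k'}} .
$$
The norm $\nu_N$ is submultiplicative because $k'+l'\leq(k+l)'$. Since $t^{-H/2}\in G_\RR$ carries $e^{iN_0}.\hat F$ to $e^{itN_0}.\hat F$, we have
\begin{equation}\label{eq:homog}
 \|X\|_{tN}=\|t^{\ad H/2}X\|_N,\qquad \mu(tN)=t^{1/2}\mu(N).
\end{equation}

\begin{dfn}
A \emph{$C$-frame} for $F\in\M$ is an element $\phi\in\E^\times$ such that $I_F^{p,q}=e^{iN}\phi V^{p,q}$ and $\nu_N(\phi^{\pm1})\leq C$. We also require that the Hodge norms of $F$ and $e^{iN}.\hat F$ on $\Gr^W$ agree up to a factor $C$.
\end{dfn}

By Lemma \ref{lem:split}, $e^{iN^+/2}$ is a $C$-frame for $e^{iN}.\hat F$ with $C\lesssim1$.

\begin{lem}\label{lem:frame}
Let $\phi$ be a $C$-frame for $F$. With constants depending only on $C$ and $\M$,
\begin{itemize}
\item[(a)] $\|(e^{iN}Xe^{-iN})^F_{-k}\|_F\asymp\|(\phi^{-1}X\phi)_{-k}\|_N$ for all $X\in\E$;
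\item[(b)] $\tau(F)\asymp\lambda(N)^2$.
\end{itemize}
\end{lem}
\begin{proof}
The map $\Ad(e^{iN}\phi)$ carries $Y$ to $Y_F$. On $\Gr^W$ the operator $e^{iN}\phi$ acts as $e^{iN_0}\phi_0$, which is bounded in the Hodge norm, as is its inverse. This gives (a).

For (b), write $\lambda=\lambda(N)$ and $Z=\Ad(\phi^{-1}e^{-2iN}\bar\phi)Y$. Then $Z_0=Y$ and $\bar Y_F=\Ad(e^{iN}\phi)Z$. By (a),
$$
 \sigma(F)\asymp\max_{k\geq1}\|Z_{-k}\|_N^{1/k}.
$$
We work in the submultiplicative norm $|X|_\lambda=\sum_k\lambda^{-k}\|X_{-k}\|_N$. In this norm $N$, $Y$, $\phi^{\pm1}$ and $\bar\phi^{\pm1}$ are bounded. Hence $Z$ is bounded, and $\sigma(F)\lesssim\lambda$.

For the converse, note that $|X-X_0|_\lambda\leq\nu_N(X)/\lambda$. Applying this to $\phi^{\pm1}$ and $\bar\phi^{\pm1}$ gives
$$
 Z-Y=\Ad(\phi_0^{-1})\,\frac{e^{-2iD}-1}{D}\,[N,Y]+O(1/\lambda).
$$
The quotient is a polynomial with constant term $-2i$ in the bounded nilpotent operator $D$, so it has a bounded inverse. If $\lambda>1$, then $[N,Y]=\sum kN_{-k}$ has norm at least $1$. Thus, once $\lambda$ exceeds a fixed constant, $|Z-Y|_\lambda\gtrsim1$ and hence $\sigma(F)\gtrsim\lambda$. Lemma \ref{lem:sigma} and the inequality $\tau\geq1$ now give (b).
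\end{proof}

\subsection{Growth Along a Ray}
The exponent $k-1$ comes from the next lemma.

\begin{lem}\label{lem:ray}
For $t\geq1$ and $X\in\E$,
$$
 \nu_{tN}(X)\lesssim\sum_{j\geq0}\nu_N\bigl((tD)^jX\bigr).
$$
\end{lem}
\begin{proof}
The inequalities for $(N,t_1)$ and $(t_1N,t_2)$ imply the one for $(N,t_1t_2)$. Splitting at $t_1=\mu(N)^{-2}$ if necessary, we may therefore assume that $\mu(tN)\leq1$ or that $\mu(N)\geq1$.

\emph{Case 1: $\mu(tN)\leq1$.} Here $\lambda(N)=\lambda(tN)=1$. Apply \eqref{eq:homog} to the part of $X_{-k}$ of non-positive $H$-weight, and apply \eqref{eq:lefschetz} for $tN$ to the rest. This gives
$$
 \|X_{-k}\|_{tN}\leq\|X_{-k}\|_N+\|tD_0X_{-k}\|_{tN}.
$$
We also have
$$
 tD_0X_{-k}=(tDX)_{-k}-\sum_{2\leq l\leq k}[tN_{-l},X_{l-k}],\qquad \|tN_{-l}\|_{tN}\leq1 .
$$
Induction on $k$ yields $\nu_{tN}(X)\lesssim\nu_N(X)+\nu_{tN}(tDX)$. Now iterate, using that $D$ is nilpotent.

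\emph{Case 2: $\mu(N)\geq1$.} Here $\lambda(tN)=t^{1/2}\lambda(N)$. So it suffices to prove, for each $k$, that
\begin{equation}\label{eq:case2}
 \|X_{-k}\|_{tN}\lesssim t^{k'/2}B,\qquad B=\sum_j\|((tD)^jX)_{-k}\|_N .
\end{equation}
The polynomial $w(\xi)=e^{-\xi D_0}e^{\xi D}X$ satisfies
$$
 \frac{dw_{-k}}{d\xi}=\sum_{2\leq l\leq k}[e^{\xi D_0}N_{-l},\,w_{l-k}].
$$
By \eqref{eq:primitive}, $e^{\xi D_0}N_{-l}$ has degree at most $l-2$. Hence $w_0$ and $w_{-1}$ are constant, and $\deg w_{-k}\leq k'$ by induction. It follows that
$$
 v(\xi)=(e^{\xi D}X)_{-k}=e^{\xi D_0}w_{-k}(\xi)
$$
is annihilated by $(D_0-\partial)^{k'+1}$, where $\partial=d/d\xi$.

Let $m>k'$ and expand $D_0^m=(\partial+(D_0-\partial))^m$. This expresses $D_0^mX_{-k}=D_0^mv(0)$ as a fixed linear combination of the terms $D_0^{m-j}\partial^jv(0)$ with $m-k'\leq j\leq m$. Since $\|\partial^jv(0)\|_N\leq t^{-j}B$, we get $\|D_0^mX_{-k}\|_N\lesssim t^{k'-m}B$.

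By \eqref{eq:lefschetz} and \eqref{eq:homog}, the component of $X_{-k}$ of $H$-weight $m>k'$ then has $\|\cdot\|_{tN}$-norm $\lesssim t^{k'-m/2}B\leq t^{k'/2}B$. For $m\leq k'$, \eqref{eq:homog} bounds this norm directly by $t^{m/2}B$. This proves \eqref{eq:case2}.
\end{proof}

\section{Norm Estimates}
Fix an admissible nilpotent orbit $(N_1,\dots,N_r;F_\infty)$, with $F_\infty=e^{i\delta}.\hat F$ as in \S\ref{ss:vmhs}. For $y\in\RR^r_{>0}$ we apply \S3 to $(N(y);\hat F)$, and write $Y(y)$, $N^+(y)$, $\|\cdot\|_y$, $\lambda(y)$ and $\nu_y$ for the resulting objects. The operator $\Pi$ does not depend on $y$, and the eigenvalues of $H$ lie in $[-n,n]$. Define
$$
 [X]_y=\sum_{j\geq0}\frac1{j!}\bigl|(\ad N(y))^jX\bigr| .
$$
This norm is conjugation invariant, and it is submultiplicative by the Leibniz rule. The operator $\ad N(y)$ is bounded for $[\cdot]_y$, uniformly in $y$. We have $[X]_{y/t}\leq[X]_y$ for $t\geq1$. Since the $N_j$ commute, a bounded change of $y$ changes $[X]_y$ by a bounded factor.

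\begin{thm}\label{thm:norm}
There are $\alpha\geq1$ and $\varepsilon>0$ with the following property. If $\ymin\geq\alpha$, $h\in G_\CC$ and $[h-1]_y\leq\varepsilon$, then $F=e^{iN(y)}h.F_\infty$ belongs to $\M$, and uniformly in $y$ and $h$:
\begin{itemize}
\item[(a)] the projections of the decomposition $V_\CC=\bigoplus e^{-iN(y)}I_F^{p,q}$ are bounded for $|\cdot|$, and the Hodge norms of $F$ and $e^{iN(y)}.\hat F$ on $\Gr^W$ are comparable;
\item[(b)] $\tau(F)\asymp\lambda(y)^2\lesssim\ymax$;
\item[(c)] for all $X\in\E$, $k\geq0$ and $1\leq t\leq\ymin$,
$$
 \bigl\|(e^{iN(y)}Xe^{-iN(y)})^F_{-k}\bigr\|_F\lesssim t^n\bigl(1+\tau(F)/t\bigr)^{k'/2}[X]_{y/t}.
$$
\end{itemize}
\end{thm}

The proof is by induction on $r$. We assume the theorem for all orbits in fewer variables, and first treat the split limit.

\begin{lem}\label{lem:cone}
For $y\in[1,\infty)^r$ and $X\in\E$,
$$
 |Y(y)|\lesssim1,\qquad |N^+(y)|\lesssim1/\ymin,\qquad \lambda(y)^2\lesssim\ymax,\qquad \nu_y(X)\lesssim[X]_y .
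$$
\end{lem}

The first two bounds are essentially known (\cite[\S2]{BP}, \cite[\S6]{HP}). The last one is the main point.

\begin{proof}
Suppose first that $\ymin=1$. If the bounds failed on this set, the best constant would tend to infinity along some sequence. So it suffices to prove them along a subsequence of any given sequence. We may thus write $y=y'+y''$, where $y'$ consists of the coordinates $y_j$, $j\in J$, which tend to infinity, and $y''$ converges to a vector $b$. The set $J$ has fewer than $r$ elements.

Put $P=e^{iN(y)}.\hat F$. We claim that, along the sequence, the projections onto the spaces $e^{-iN(y)}I_P^{p,q}$ are bounded, that $\tau(P)\lesssim\ymax$, and that
\begin{equation}\label{eq:claim}
 \|(e^{iN(y)}Xe^{-iN(y)})^P_{-k}\|_P\lesssim\tau(P)^{k'/2}[X]_y .
\end{equation}
If $J$ is empty, this holds because $y$ converges and $P$ converges in $\M$. Otherwise, by (B), the $N_j$ with $j\in J$ and the filtration $F'=e^{iN(b)}.\hat F$ form an admissible nilpotent orbit. We have
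$$
 P=e^{iN(y')}h.F',\qquad h=e^{iN(y''-b)},\qquad [h-1]_{y'}=|h-1|\to0 .
$$
The operators $e^{\pm iN(y'')}$ are bounded and commute with all the $N_j$, and $[\cdot]_{y'}\asymp[\cdot]_y$. So the claim follows from Theorem \ref{thm:norm} for this orbit, with $t=1$.

By Lemma \ref{lem:split}, $e^{-iN(y)}I^{p,q}_P=\phi V^{p,q}$, where $\phi=e^{iN^+(y)/2}$. The operators $\Ad(\phi)Y(y)=Y(y)$ and $\Ad(\phi)\Pi=\Pi-\frac i2N^+(y)$ are therefore bounded. This gives the first two bounds. By Lemma \ref{lem:frame}, $\lambda(y)^2\asymp\tau(P)\lesssim\ymax$, and \eqref{eq:claim} becomes $\nu_y(\phi^{-1}X\phi)\lesssim[X]_y$. The last bound follows because $\nu_y(\phi^{\pm1})\lesssim1$.

In general, write $y=t\eta$ with $t=\ymin$. Then $Y(y)=Y(\eta)$, $N^+(y)=N^+(\eta)/t$ and $\lambda(y)^2\leq t\lambda(\eta)^2$. Finally, Lemma \ref{lem:ray} gives
\[
 \nu_y(X)\lesssim\sum_j\nu_\eta\bigl((\ad N(y))^jX\bigr)\lesssim\sum_j\bigl[(\ad N(y))^jX\bigr]_\eta\lesssim[X]_y .\qedhere
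\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
Write $N=N(y)$, $N^+=N^+(y)$ and $P=e^{iN}.\hat F$. Then
$$
 F=g.P,\qquad g=e^{iN}he^{i\delta}e^{-iN}.
$$
We construct a frame for $F$. In Steps 1 and 2, the implied constants are independent of $\alpha\geq1$ and $\varepsilon\leq1/2$.

\emph{Step 1: the graded quotients.} Lemma \ref{lem:cone} gives $\|h_0-1\|_y\lesssim\varepsilon$. The component $\delta_0$ has $H$-weights at most $-2$, and $\delta$ commutes with the $N_j$. So \eqref{eq:homog} and Lemma \ref{lem:cone} give
$$
 \|\delta_0\|_y\leq\alpha^{-1}\|\delta_0\|_{y/\alpha}\lesssim\alpha^{-1}|\delta| .
$$
Hence $\|g_0-1\|_y\lesssim\varepsilon+1/\alpha$. The domain $\mathcal D$ is open in its compact dual and homogeneous under $G_\RR$. Thus, if $\varepsilon+1/\alpha$ is small, then $F\in\M$, and the Hodge norms of $F$ and $P$ on $\Gr^W$ agree up to a factor $2$.

\emph{Step 2: the bigrading.} Let $S=e^{iN}e^{iN^+/2}$, so that $I_P^{p,q}=SV^{p,q}$. A direct computation gives
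$$
 A:=S^{-1}\bar g^{-1}gS=e^{-iN^+/2}\,e^{i\delta}\,h'\,e^{i\delta}\,e^{iN^+/2},
 \qquad h'=(e^{-2iN}\bar h^{-1}e^{2iN})\,h .
$$
The properties of $[\cdot]_y$ listed above show that $[h'-1]_y\lesssim\varepsilon$.

Let $\nu$ be either $|\cdot|$ or one of the norms $\nu_{y/t}$ with $\alpha\leq t\leq\ymin$. By Lemma \ref{lem:cone} and the identity $N^+=N^+(y/t)/t$,
$$
 \nu(h'-1)\lesssim\varepsilon,\qquad \nu(N^+)\lesssim1/\alpha,\qquad \nu(h^{\pm1})\lesssim 1,\qquad \nu(e^{\pm i\delta})\lesssim1 .
$$
Therefore $\nu(e^{-2i\delta}A-1)\lesssim\varepsilon+1/\alpha$.

Let $\E_-$ and $\E_+$ be the sums of the negative and of the non-negative eigenspaces of $\ad\Pi$. The projection to $\E_-$ is uniformly bounded for $\nu$, because the eigenprojections of $\Pi$ are. We now fix $\varepsilon$ and $1/\alpha$ so small that Step 1 and Lemma \ref{lem:LU} apply. We obtain $e^{-2i\delta}A=uf$, with $\nu(f-1)\leq1/2$ for all the norms $\nu$ at once.

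Since $\delta\in\E_-$, we have $A=(e^{2i\delta}u)f$, where $e^{2i\delta}u\in1+\E_-$ and $f$ preserves $\hat F$. Conjugating by $S$ and applying Lemma \ref{lem:move} at $P$, we find
$$
 I_F^{p,q}=gSf^{-1}V^{p,q}=e^{iN}\phi V^{p,q},\qquad \phi=he^{i\delta}e^{iN^+/2}f^{-1},
$$
and $\nu(\phi^{\pm1})\lesssim1$.

\emph{Step 3: conclusion.} As $\alpha$ is now fixed, \eqref{eq:homog} shows that $\nu_{y/t}\asymp\nu_{y/\alpha}$ for $1\leq t\leq\alpha$. Hence
$$
 |\phi^{\pm1}|\lesssim1,\qquad \nu_{y/t}(\phi^{\pm1})\lesssim1\quad(1\leq t\leq\ymin).
$$
The projections onto the $V^{p,q}$ are fixed polynomials in $\Pi$ and $Y(y)$, so they are bounded. Together with Step 1, this proves (a). Taking $t=1$ shows that $\phi$ is a $C$-frame for $F$ with $C\lesssim1$. So (b) follows from Lemmas \ref{lem:frame} and \ref{lem:cone}.

For (c), put $X'=\phi^{-1}X\phi$. The eigenvalues of $\ad H$ are at most $2n$, so
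$$
 \|X'_{-k}\|_y\leq t^n\|X'_{-k}\|_{y/t}\leq t^n\lambda(y/t)^{k'}\nu_{y/t}(X')\lesssim t^n\lambda(y/t)^{k'}[X]_{y/t}.
$$
By \eqref{eq:homog} and (b), $\lambda(y/t)^2\lesssim1+\tau(F)/t$. Lemma \ref{lem:frame}(a) now gives (c), and the induction is complete.
\end{proof}

\section{Distance Estimate}
Let $F(z)=e^{N(z)}e^{\Gamma(s)}.F_\infty$ be the local normal form (C) of $\V$.

\begin{lem}\label{lem:gamma}
As $\ymin\to\infty$, we have $[\Gamma(s)]_y\to0$ and $[\Gamma(s)]_{y/\ymin}\lesssim e^{-2\pi\ymin}$.
\end{lem}
\begin{proof}
Let $1\leq t\leq\ymin$. For $m\geq1$, expand $(\ad N(y/t))^m\Gamma$ into terms $\prod_l(y_l/t)^{m_l}\prod_l(\ad N_l)^{m_l}\Gamma$. In each term, choose $j$ with $m_j>0$ and $y_j$ maximal. By (C), the holomorphic function $\prod_l(\ad N_l)^{m_l}\Gamma$ is divisible by $s_j$. So the term has norm $\lesssim(y_j/t)^m|s_j|$. Also $|\Gamma|\lesssim\sum|s_j|$. With $b=2\dim V$, we obtain
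$$
 [\Gamma(s)]_{y/t}\lesssim\sum_j(y_j/t)^be^{-2\pi y_j}.
$$
The case $t=1$ is the first assertion. For $t=\ymin$ and $\eta=y_j/t\geq 1$, we have $\eta^be^{-2\pi t\eta}\leq\eta^be^{-2\pi(\eta-1)}e^{-2\pi t}\lesssim e^{-2\pi t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The element $e^{N(x)}\in G_\RR$ preserves $\tau$ and $d_c$. So it suffices to bound the length of the path
$$
 F_\xi=e^{iN(y)}e^{\xi\Gamma(s)}.F_\infty,\qquad 0\leq\xi\leq1,
$$
which joins $e^{-N(x)}.\theta(z)$ to $e^{-N(x)}.F(z)$. For $\ymin$ large, Lemma \ref{lem:gamma} shows that Theorem \ref{thm:norm} applies to $h=e^{\xi\Gamma(s)}$. Thus the path lies in $\M$, and
$$
 \tau(F_\xi)\asymp\lambda(y)^2\asymp\tau(F(z))\lesssim\ymax .
$$
Its velocity is the tangent vector defined by $X=e^{iN(y)}\Gamma(s)e^{-iN(y)}$. Put $\rho=1+\tau(F(z))/\ymin$. Theorem \ref{thm:norm}(c) with $t=\ymin$ and Lemma \ref{lem:gamma} give
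\begin{equation}\label{eq:velocity}
 \|X^{F_\xi}_{-k}\|_{F_\xi}\lesssim\rho^{k'/2}\,\ymin^{\,n}\,e^{-2\pi\ymin}.
\end{equation}
Since $1\leq\rho\lesssim\tau(F_\xi)$, we have $\tau(F_\xi)^{-c_k/2}\rho^{k'/2}\lesssim\rho^{\kappa/2}$ for $k<L$. Now integrate \eqref{eq:speed} along the path.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:standard}]
Use the same path. For $k\leq1$ the required bound is \eqref{eq:velocity}. Let $k\geq2$, and let $\pi_a$ be the eigenprojections of $\Ad(e^{-iN(y)})Y_{F_\xi}$. Then
$$
 X^{F_\xi}_{-k}=\sum_{a-b=k}e^{iN(y)}\pi_b\,\Gamma(s)\,\pi_ae^{-iN(y)} .
$$
In each non-zero term, $N(y)$ acts trivially on $\Gr^W_a$ and $\Gr^W_b$. By Theorem \ref{thm:norm}(a), the $\pi_a$ are bounded, and the Hodge norms on these two quotients are comparable to fixed norms. So the term has standard norm $\lesssim|\Gamma(s)|\lesssim e^{-2\pi\ymin}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:flat}]
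Here $X$ commutes with the $N_j$, so $[X]_y=|X|$. Apply Theorem \ref{thm:norm}(c) with $h=e^{\Gamma(s)}$ and $t=1$, and translate by $e^{N(x)}$.
\end{proof}

\section{Sharpness}

\subsection{A Lower Bound}
To bound a distance from below, we must control all paths and not just the one used in \S5. Suppose that $W$ has exactly two weights, $0$ and $-k$. Suppose that $\Gr^W_0$ has either rank one and type $(0,0)$, in which case we put $p=0$, or rank two and types $(p,-p)$, $(-p,p)$ with $p>0$. Assume also that $F^p\cap W_{-k}=0$ for $F\in\M$. Then $F^p=I_F^{p,-p}$ is a line.

\begin{lem}\label{lem:lower}
Let $F_0,F_1\in\M$. Suppose that $F_0^p$ and $F_1^p$ are spanned by lifts $v_0$ and $v_1$ of the same unit vector of $\Gr^W_0$, and put $R=\|v_1-v_0\|_{F_0}$. Then
$$
 d(F_0,F_1)\gtrsim\log(1+R).
$$
If $c_k\leq k$, then also
$$
 d_c(F_0,F_1)\gtrsim\min\bigl(1,\tau(F_0)^{-c_k/2}R\bigr).
$$
\end{lem}
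\begin{proof}
Let $F_\xi$ be a path from $F_0$ to $F_1$, of length $\ell$ for $d_c$, with velocity $X\in\mathfrak q_{F_\xi}$. The classifying space of $\Gr^W_0$ is discrete. So $X$ acts trivially on $\Gr^W_0$, and $F^p_\xi$ is spanned by a unit vector $v_\xi\in v_0+W_{-k}$. The vectors $dv_\xi/d\xi$ and $Xv_\xi$ lie in $W_{-k}$ and are congruent modulo $F^p_\xi$. Hence they are equal, and
$$
 \|dv_\xi/d\xi\|_{F_\xi}\leq\|X^{F_\xi}_{-k}\|_{F_\xi}.
$$
Since $c_0=0$, the image of the path in $\mathcal D$ has length at most $\ell$. By homogeneity of $\mathcal D$, the Hodge norm on $W_{-k}=\Gr^W_{-k}$ varies along the path by a factor at most $e^{C\ell}$, where $C$ depends only on $\M$. Therefore
$$
 R\leq\ell\,e^{C\ell}\max_\xi\tau(F_\xi)^{c_k/2}.
$$
For $c=0$, this proves the first bound.

For the second, put $T=\tau(F_0)$. It suffices to show that $\ell\gtrsim1$ if $\tau$ reaches $3T$ on the path. Stop the path when this first happens, and apply the dilation $T^{Y/2}$ for a real grading $Y$. This multiplies norms in weight $-k$ by $T^{-k/2}\leq3^{k/2}\tau(F_\xi)^{-c_k/2}$. So the new path has standard length at most $3^{k/2}\ell$. It joins $\{\tau\leq2\}$ to $\{\tau\geq3\}$, and these sets are a positive distance apart by Lemma \ref{lem:sigma}.
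\end{proof}

\subsection{The Exponent $\kappa$}
Let $S_m$ be the $m$-th symmetric power of the standard $SL_2$-orbit of weight one. Its limit has types $(j,j)$ for $0\leq j\leq m$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Let $E$ be the complex vector space with basis $e_j,f_j$, $0\leq j<k$, and let $V_\CC=E\oplus\bar E$. The rational vectors are the $v+\bar v$ with $v$ in the $\QQ(i)$-span of this basis. Define a split mixed Hodge structure $(F_\infty,M)$ and a rational $(-1,-1)$-morphism $N$ by
$$
 e_j\in I^{1-j,-1-j},\qquad f_j\in I^{-j,-1-j},\qquad Ne_j=e_{j+1},\qquad Nf_j=f_{j+1},
$$
where $e_k=f_k=0$. Let $W$ have weights $0$ and $-k$, with $W_{-k}=E'\oplus\bar E'$, where $E'$ is spanned by all the basis vectors except $e_0$.

The quotient $\Gr^W_0$ has types $(1,-1)$ and $(-1,1)$. On $W_{-k}$, the pair $(N,F_\infty)$ defines the $SL_2$-orbit $(S_{k-2}\otimes A_1)\oplus(S_{k-1}\otimes A_2)$ of weight $-k$. The first summand is spanned by the $e_j,\bar e_j$ with $j\geq1$, and the second by the $f_j,\bar f_j$. Here $A_1$ and $A_2$, like $\Gr^W_0$, are Hodge structures of rank two with complex multiplication by $\QQ(i)$. Choose rational polarizations of these three structures, and let $Q$ be the resulting polarization of $W_{-k}$. Then $M=M(N,W)$, and $(N;F_\infty)$ is an admissible nilpotent orbit. The spaces $E'$ and $\bar E'$ are isotropic and dual under $Q$.

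Define $B$ on $E$ by $Be_j=f_j$ and $Bf_j=0$. Define it on $\bar E'$ as minus the $Q$-transpose of $B|_{E'}$, and put $B\bar e_0=0$. Then $B\in\g_\CC$ has type $(-1,0)$, and it commutes with $N$ on $E$ and on $\bar E'$. Since $\bar e_1$ is $Q$-orthogonal to the $f_j$, we have $B\bar e_1=0$. So $B$ commutes with $N$ on $\bar e_0$ as well. Put
$$
 F(z)=e^{\zeta N}e^{s_2B}.F_\infty,\qquad \zeta=z_1+z_2 .
$$
This map is horizontal, because $N$ and $B$ commute and both map $F_\infty^a$ into $F_\infty^{a-1}$. By Theorem \ref{thm:norm}, it takes values in $\M$ for $\ymin\gg0$. The untwisted map $e^{s_2B}.F_\infty$ is holomorphic on the polydisk, and the relative weight filtrations exist. So the variation is admissible, with $\theta(z)=e^{\zeta N}.F_\infty$.

Lemma \ref{lem:lower} applies with $p=1$. The lines $\theta^1(z)$ and $F^1(z)$ are spanned by $e^{\zeta N}e_0$ and $e^{\zeta N}(e_0+s_2f_0)$. The vector $f_0\in W_{-k}$ has $H$-weight $k-1$. Translating by $(y_1+y_2)^{H/2}e^{-(x_1+x_2)N}\in G_\RR$, we find
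$$
 R\asymp|s_2|\,\|e^{\zeta N}f_0\|_{\theta(z)}\asymp e^{-2\pi y_2}(y_1+y_2)^{(k-1)/2}.
$$
Both assertions follow, since $\tau(\theta(z))\lesssim\ymax$ by Theorem \ref{thm:norm}(b).
\end{proof}

\begin{exm}\label{exm:K2}
The standard distance can also diverge for a variation of geometric origin. Let $\pi$ be a family of elliptic curves over $\Delta^*$ with non-trivial unipotent monodromy. Let $\V$ be an admissible extension of $\QQ(0)$ by $R^1\pi_*\QQ(2)$ whose local system does not split. Such extensions come from classes in $K_2$ with non-zero residue at the singular fiber, for instance Beilinson's Eisenstein symbols \cite{Be}. Here $k=3$ and $p=0$.

Let $F$ and $\theta$ be the period map and nilpotent orbit of $\V$. Pull $\V$ back by $(s_1,s_2)\mapsto s_1(1+s_2)$. The new period map is $F(z_1+\beta)$, where $\beta=\frac1{2\pi i}\log(1+s_2)$, and the new nilpotent orbit is $\theta(z_1)$. Fix a small $s_2\neq0$ and let $y_1\to\infty$.

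If $v$ spans $F^0_\infty$, then $Nv$ is non-zero of type $(-1,-1)$, and
$$
 e^{(z_1+\beta)N}v-e^{z_1N}v=\beta\,e^{z_1N}Nv+\tfrac12\beta^2N^2v .
$$
The two terms on the right have Hodge norms of order $y_1^{1/2}$ and $y_1^{-1/2}$. By Lemma \ref{lem:lower}, $d(\theta(z_1+\beta),\theta(z_1))\to\infty$. By Theorem \ref{thm:main} with $r=1$, $d(F(z_1+\beta),\theta(z_1+\beta))\to0$. Hence $d(F(z_1+\beta),\theta(z_1))\to\infty$.
\end{exm}

\subsection{The Exponent $n$}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
Let $A$ be a polarized Hodge structure of rank two, with types $(-n-1,n)$ and $(n,-n-1)$. Let $(N;F_\infty)$ be the direct sum of the $SL_2$-orbits $S_n$ and $S_n\otimes A$, which have weights $n$ and $n-1$. Since $L=2$, we have $\tau=1$, and so $d_c=d$ for all $c$.

Choose $0\neq a\in A^{-n-1,n}$. The map $X=(N^+)^n\otimes a$ from $S_n$ to $S_n\otimes A$, extended by zero, lies in $\g_\CC$. It has type $(-1,2n)$ for the limit mixed Hodge structure, and $H$-weight $2n$. Put
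$$
 B=(2\pi i+\ad N)^{-1}X,\qquad g(z)=e^{zN}e^{sB},\qquad F(z)=g(z).F_\infty .
$$
The product of any two maps of weight $-1$ is zero. Hence
$$
 g^{-1}\,dg/dz=N+s[N,B]+2\pi isB=N+sX,
$$
and $F$ is horizontal. It agrees with $\theta(z)=e^{zN}.F_\infty$ on $\Gr^W$, and it defines an admissible variation with nilpotent orbit $\theta$. Applying the isometry $y^{H/2}e^{-xN}$ gives
$$
 d(F(z),\theta(z))=d(e^{iN}e^{Z}.F_\infty,\ e^{iN}.F_\infty),
$$
where
$$
 Z=s\,y^{\ad H/2}B=\frac{sy^n}{2\pi i}\bigl(X+O(1/y)\bigr).
$$
Since $Z\to0$ and $X$ does not preserve $F_\infty$, this distance is $\asymp y^n|s|$ as $y\to\infty$.
\end{proof}

\end{document}
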